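\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\Diss}{\mathscr D}
\newcommand{\Hh}{\mathscr H}

\begin{document}

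\title[Alignment with bounded confidence]{Alignment with bounded confidence. Convergence time on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{93A16, 91D30, 68W15.}
\keywords{Hegselmann--Krause dynamics, social networks, convergence time, connectivity, fluctuations}

\begin{abstract}
We study how long it takes $n$ agents to settle under the Hegselmann--Krause dynamics on a social network with $|E|$ edges. For asynchronous updates, the best known bound on the expected time is $O(n|E|^2)$, which is $O(n^5)$ for dense networks. We determine the exact worst-case order when the range of opinions, the confidence bound and the tolerance are fixed: it is $\Theta(n|E|)$ in every dimension, and hence $\Theta(n^3)$ over all networks. The proof rests on a sharp bound for the total enstrophy, which requires no information on how the influence graph changes. The same method shows that the classical synchronous model freezes within $O(n^2(1+D^2))$ steps in every dimension, where $D$ is the initial diameter. For arbitrary $D$ it freezes within $O(n^3)$ steps, provided that separated groups do not reconnect.
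\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction --- alignment dynamics with bounded confidence}

\subsection{Agent-based description on networks}
We consider $n\geq2$ agents with opinions $\bx_i(t)\in\R^d$, $t=0,1,2,\ldots$. They are placed on a \emph{social network}, that is, a symmetric array $a_{ij}\in\{0,1\}$ with $a_{ii}=1$. We write $|E|$ for the number of pairs $i<j$ with $a_{ij}=1$. An agent listens only to those acquaintances whose opinion lies within the confidence bound, which we normalize to one. Its neighborhood, degree and local average are
\begin{subequations}\label{eqs:HK}
\begin{equation}\label{eq:nbhd}
\N_i:=\{j\ |\ a_{ij}=1,\ |\bx_j-\bx_i|\leq1\},\qquad w_i:=|\N_i|,\qquad \by_i:=\frac1{w_i}\sum_{j\in\N_i}\bx_j .
\end{equation}
Here $|\cdot|$ is the Euclidean norm. The pairs $j\in\N_i$ form the \emph{influence graph} $G(t)$.

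In the \emph{asynchronous} dynamics, an index $i=i(t)$ is drawn uniformly and independently at each step, and
\begin{equation}\label{eq:async}
\bx_i(t+1)=\by_i(t),\qquad \bx_j(t+1)=\bx_j(t)\quad(j\neq i).
\end{equation}
In the \emph{synchronous} dynamics everybody moves at once,
\begin{equation}\label{eq:sync}
\bx_i(t+1)=\by_i(t),\qquad i=1,\ldots,n.
\end{equation}
\end{subequations}
The choice $a_{ij}\equiv1$ is the \emph{classical} model of Hegselmann and Krause \cite{Kra2000,HK2002}, a basic example of first-order alignment \cite{MT2014}. The network version is studied in \cite{BS2015,PFT2022,BHKLRS2024}. In all cases the convex hull of the opinions can only shrink. We denote its initial diameter by
\[
D:=\max_{i,j}|\bx_i(0)-\bx_j(0)|.
\]

\subsection{The problem of convergence time}
A configuration is \emph{$\delta$-stable} if every edge of its influence graph has length at most $\delta$. Let $T_\delta$ be the first time this happens. The classical synchronous dynamics comes to a complete stop at a finite \emph{freezing time} $T:=T_0$.

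For the classical asynchronous dynamics, Etesami and Ba\c{s}ar \cite{EB2015} proved $\EE T_\delta=O(n^9/\delta^2)$. Berenbrink, Hoefer, Kaaser, Lenzner, Rau and Schmand \cite{BHKLRS2024} obtained
\begin{equation}\label{eq:known}
\EE T_\delta=O\big(n|E|^2/\delta^2\big)\ \text{ on any network},\qquad \EE T_\delta=O\big(n^5+n^3/\delta^2\big)\ \text{ if }a_{ij}\equiv1,
\end{equation}
together with examples which take time $\Omega(n^4)$ for constant $\delta$. For the classical synchronous dynamics, $T=O(n^3)$ on the line \cite{BBCN2013,MT2013}, and $T=O(n^4)$ in all dimensions by a theorem of Martinsson \cite{Mar2015}. Quadratic lower bounds are given in \cite{BBCN2013,WH2015}. A recent account of these bounds is found in \cite{HKLS2026}.

In applications, opinions range over a fixed bounded set and the confidence bound is fixed, while the population is large. Thus $D$ and $\delta$ are fixed and $n\to\infty$. The bounds \eqref{eq:known} do not improve in this setting, and the true order has not been known. Our main result determines it for the asynchronous dynamics on networks. The worst-case order for \emph{unrestricted} $D$ is not settled here; see remark \ref{rem:open}.

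\subsection{Dissipation of fluctuations and smoothed degrees}\label{sec:idea}
Set $\bv_i:=\by_i-\bx_i$, and define the local and total \emph{enstrophy}
\begin{equation}\label{eq:enstrophy}
\A_i:=\sum_{j\in\N_i}|\bx_j-\bx_i|^2,\qquad \A:=\sum_i\A_i .
\end{equation}
Each edge is counted twice in $\A$. The sum $\sum_t\A(t)$ is a total $2$-energy in the sense of Chazelle \cite{Cha2011}. We record that
\begin{equation}\label{eq:split}
\A_i=\B_i+w_i|\bv_i|^2\leq w_i,\qquad \B_i:=\sum_{j\in\N_i}|\bx_j-\by_i|^2 .
\end{equation}
In particular $|\bv_i|\leq1$. By the symmetry of $G$,
\begin{equation}\label{eq:virial}
-2\sum_i w_i\,\bx_i\cdot\bv_i=\A .
\end{equation}

Our argument resembles the strategy that Lu and Tadmor \cite{LT2023} used for multi-species hydrodynamics, building on \cite{HT2021,Tad2023}. There, fluctuations are dissipated by the enstrophy of a symmetric array of interactions. The unknown pressure needs no closure, because it enters through an inequality once internal energy is included in the fluctuations. Connectivity of the array then turns enstrophy into a decay rate which depends on the diameter, and a bootstrap on the diameter improves that rate.

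In our setting, \eqref{eq:virial} says that $\A$ dissipates the fluctuations $\sum_iw_i|\bx_i|^2$ as long as the degrees are fixed. The unknown is now the evolution of the degrees. This is a real obstacle: on general time-varying graphs, changing degrees can make the convergence of \eqref{eq:sync} exponentially slow \cite{OT2013}. We do not follow these changes. Instead we correct each degree by its local enstrophy, which plays the part of internal energy,
\begin{equation}\label{eq:rho}
\rho_i:=w_i-\A_i=\sum_j a_{ij}\big(1-|\bx_i-\bx_j|^2\big)_+ ,
\end{equation}
and we study the functional
\begin{equation}\label{eq:H}
\Hh:=\sum_i\rho_i\,q_i,\qquad q_i:=K-|\bx_i|^2>0 .
\end{equation}
The appearance or loss of an edge then contributes with a favorable sign.

The quantity $\rho_i$ is the kernel density estimate of the mean shift method \cite{Che1995}. Up to constants and sign, $\sum_i\rho_i$ is the truncated energy of \cite{RMF2008}, which drives the estimates in \cite{BBCN2013,EB2015,Mar2015,BHKLRS2024}. That energy may change by as little as $1/|E|$ per $n$ asynchronous updates while a long edge is present. This is the source of the second factor $|E|$ in \eqref{eq:known}. The weight $q_i$ in \eqref{eq:H} removes that factor.

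\section{Enstrophy bound and the time to converge}

\subsection{Statement of main results}
\noindent{\bf Notations}. The letter $C$ stands for absolute constants. They do not depend on $n$, on the network or on the dimension $d$.

\begin{theorem}[{\bf Total enstrophy}]\label{thm:main1}
Consider the asynchronous dynamics \eqref{eq:async} on an arbitrary network, with initial opinions in a ball of radius $R$ in $\R^d$. Then
\begin{equation}\label{eq:budget}
\EE\sum_{t=0}^\infty\A(t)\leq160\,n|E|R^2 .
\end{equation}
In particular, the expected number of times at which the configuration is not $\delta$-stable is at most $80\,n|E|(D/\delta)^2$.
\end{theorem}

The proof of \eqref{eq:budget} is given in appendix \ref{sec:proof1}. The last statement follows because we may take $R=D$, and because $\A>2\delta^2$ whenever some edge is longer than $\delta$. No connectivity is assumed. The influence graph may split and reconnect any number of times.

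\begin{theorem}[{\bf Sharp convergence time}]\label{thm:main2}
Fix $d\geq1$, $D>0$ and $0<\delta\leq\frac16\min\{D,1\}$. For $n\geq12$ and $36\leq M\leq\binom n2$, let $\mathcal T(n,M)$ be the supremum of $\EE T_\delta$ for the dynamics \eqref{eq:async}, over networks with at most $M$ edges and initial opinions of diameter at most $D$. Then
\begin{equation}\label{eq:sharp}
\frac1{96}\,nM\leq\mathcal T(n,M)\leq80\Big(\frac D\delta\Big)^2nM .
\end{equation}
Thus the worst-case expected convergence time is $\Theta(nM)$, and over all networks it is $\Theta(n^3)$.
\end{theorem}

Theorem \ref{thm:main2} replaces the order $n^5$ in \eqref{eq:known} by the exact order $n^3$. The upper bound in \eqref{eq:sharp} is contained in theorem \ref{thm:main1}. It improves on the first bound in \eqref{eq:known} whenever $D^2\ll|E|$. It also shows that, for constant $\delta$, an example which takes time $\Omega(n^4)$ must have $D=\Omega(\sqrt n)$.

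\subsection{The example of the barbell}
The lower bound comes from the familiar slow mixing of barbells, which is also behind the examples of \cite{WH2015,BHKLRS2024}. We include a proof.

Let $m\geq6$, $1\leq\ell\leq m$ and $n\geq2m+\ell-1$. Take two cliques of $m$ agents, and join an agent $a$ of the first to an agent $b$ of the second by a path with $\ell$ edges. All other agents have no acquaintances. Let $h_i=1$ on the first clique and $h_i=-1$ on the second, let $h$ be linear along the path, and let $h_i=0$ elsewhere. We use scalar opinions, and denote by $L(t)$ the diameter of the opinions on the barbell.

\begin{proposition}\label{prop:barbell}
Let $x_i(0)=L_0h_i/2$ with $0<L_0\leq\sqrt\ell$. Under \eqref{eq:async}, all edges of the barbell belong to $G(t)$ at all times, and
\[
\PP\big(L(t)>L_0/2\big)\geq\frac12\qquad\text{for }0\leq t\leq\frac{n\ell m^2}{16}.
\]
In particular, the expected time needed to halve $L$ is at least $n\ell m^2/32$.
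\end{proposition}

\begin{proof}
The squared lengths of the edges initially add up to $L_0^2/\ell\leq1$. While all edges belong to $G$, an update of agent $i$ lowers this sum by $(w_i+1)v_i^2$. Hence no edge ever becomes longer than one, and the degrees $w_i$ are constant.

Set $Y:=\sum_iw_ih_ix_i$. The degrees in each clique add up to $m^2+1$, so $Y(0)\geq L_0(m^2+1)$. Since $h$ varies only along the path,
\[
\EE\big[Y(t+1)-Y(t)\,\big|\,x(t)\big]=-\frac1n\sum_{\text{edges }\{i,j\}}(h_i-h_j)(x_i-x_j)=-\frac{2(x_a-x_b)}{n\ell}\geq-\frac{2L_0}{n\ell}.
\]
Next, $\sum_iw_ih_i=0$, and therefore $Y\leq\Omega L$, where
\[
\Omega:=\sum_{h_i>0}w_ih_i\leq m^2+1+\frac{3\ell}4\leq\frac98(m^2+1).
\]
For $t\leq n\ell m^2/16$ this gives $\EE L(t)\geq\frac89\cdot\frac78L_0>\frac34L_0$. The claim follows because $L$ is non-increasing and $L\leq L_0$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:sharp}]
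Take $\ell=1$, $L_0=\min\{D,1\}$ and $m=\min\{\lfloor n/2\rfloor,\lfloor\sqrt M\rfloor\}$. Then $m\geq6$ and $m^2\geq M/3$, and the network has $m(m-1)+1\leq M$ edges. Any two agents of the barbell are joined by at most three edges. A $\delta$-stable configuration therefore has $L\leq3\delta\leq L_0/2$. Hence $\EE T_\delta\geq nm^2/32\geq nM/96$.
\end{proof}

The same example shows that the dependence on $R$ in \eqref{eq:budget} is optimal. Indeed, $\A\geq2L^2/(\ell+2)$ on the barbell, so proposition \ref{prop:barbell} yields $\EE\sum_t\A(t)\geq nm^2L_0^2/192$. Here $|E|\leq m^2$, and $R=L_0/2$ can be any number up to $\sqrt m/2$.

\section{Synchronous updates and connected arrays}

\subsection{Enstrophy bound for synchronous updates}
When all agents move together, a nearly bipartite graph may sustain oscillations which carry much enstrophy and dissipate little. In the classical model this is excluded, in every dimension, because agents with nearby opinions are always neighbors. Appendix \ref{sec:proof2} makes this precise and proves the following.

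\begin{theorem}[{\bf Freezing time and initial diameter}]\label{thm:main3}
Consider the classical synchronous dynamics \eqref{eq:sync}, with initial opinions in a ball of radius $R\geq1$ in $\R^d$. Then
\begin{equation}\label{eq:budget-sync}
\sum_{t=0}^\infty\A(t)\leq Cn^2R^2 .
\end{equation}
Consequently, $T\leq Cn^2(1+D^2)$.
\end{theorem}

For opinions in a fixed bounded set, theorem \ref{thm:main3} lowers the bound $O(n^4)$ of \cite{Mar2015} to $O(n^2)$. On the line, such a bound follows from the argument of \cite{BBCN2013}, which relies on the ordering of the agents.

\subsection{Connected arrays of arbitrary diameter}
Connectivity bounds the enstrophy from below in terms of the diameter, and this allows us to remove the restriction on $D$. Let $L(t)$ be the largest diameter of the opinions within one connected component of $G(t)$. Always $L(t)\leq n-1$.

We say that a \emph{reconnection} occurs at time $t\geq1$ if $G(t)$ has an edge between two distinct components of $G(t-1)$. Let $\tau\leq\infty$ be the first such time. Components may split before $\tau$, and edges may come and go inside a component. If $G(t)$ stays connected, then $\tau=\infty$.

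\begin{theorem}[{\bf Convergence until the first reconnection}]\label{thm:main4}
The following hold in every dimension and for all initial data.
\begin{itemize}
\item[(i)] For the asynchronous dynamics on any network, the expected time until either $L(t)\leq L(0)/2$ or $t=\tau$ is at most $320\,n^2|E|$. Consequently, for $0<\delta\leq1$,
\[
\EE\min\{T_\delta,\tau\}\leq320\,n^2|E|\,\big\lceil\log_2(n/\delta)\big\rceil .
\]
\item[(ii)] For the classical asynchronous dynamics, the expected time until either $L(t)\leq1$ or $t=\tau$ is at most $Cn^3L(0)$.
\item[(iii)] For the classical synchronous dynamics, $\min\{T,\tau\}\leq Cn^2(1+L(0))\leq Cn^3$.
\end{itemize}
\end{theorem}

The proof, in appendix \ref{sec:bootstrap}, is a bootstrap on the diameter. By proposition \ref{prop:barbell} with $\ell=m=\lfloor n/3\rfloor$, the halving time $O(n^4)$ in (i) is optimal. So a changing influence graph which stays connected does no worse, in order of magnitude, than the worst fixed graph. Part (iii) extends the cubic bound of \cite{BBCN2013,MT2013} from the line, where reconnections cannot occur, to all trajectories in $\R^d$ which have none.

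\begin{remark}[{\bf What remains open}]\label{rem:open}
When $D$ is of order $n$ and reconnections are allowed, our bounds do not improve on \eqref{eq:known} or on \cite{Mar2015}. We do not know whether the factor $(D/\delta)^2$ in \eqref{eq:sharp} is optimal. The lower bounds above use the freedom to choose the network, and we make no claim of sharpness for the classical model. For synchronous updates on a general network, our argument loses a factor $n$; see remark \ref{rem:social}.
\end{remark}

\subsection{Asynchronous dynamics in one dimension}
On the line, the bound for the classical asynchronous model needs no further hypothesis. It improves the second estimate in \eqref{eq:known} in both $n$ and $\delta$.

\begin{corollary}[{\bf The line}]\label{cor:line}
For the classical asynchronous dynamics with $d=1$, arbitrary initial data and $0<\delta\leq1$,
\[
\EE T_\delta\leq C\big(n^3\min\{D,n\}+n\log(n/\delta)\big).
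\]
\end{corollary}

\begin{proof}
The components of $G(t)$ occupy intervals which are more than one apart, and these intervals can only shrink. Hence $\tau=\infty$. By theorem \ref{thm:main4}(ii), after an expected time $Cn^3\min\{D,n\}$ all components have diameter at most one. From then on they are fixed cliques.

Let $V:=\sum_i(x_i-y_i)^2$. Here $y_i$ is the mean of the clique of agent $i$, so $V\leq n$. An update of agent $i$ lowers $V$ by at least $(x_i-y_i)^2$. Therefore $\EE V\leq ne^{-s/n}$ after $s$ further steps. Every edge has squared length at most $2V$. The probability that the configuration is then not $\delta$-stable is thus at most $\min\{1,2ne^{-s/n}/\delta^2\}$. Summation over $s$ completes the proof.
\end{proof}

\appendix

\section{Asynchronous updates --- proof of theorem \ref{thm:main1}}\label{sec:proof1}
We place the center of the ball at the origin, so that $|\bx_i(t)|\leq R$ for all $i$ and $t$. Agents without acquaintances neither move nor affect others, and we omit them from all sums. At most $2|E|$ agents remain, and hence $W:=\sum_{i,j}a_{ij}\leq4|E|$.

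We use the functional \eqref{eq:H} with $K:=17R^2+\frac12$. Writing $e_{ij}:=|\bx_i-\bx_j|^2$, it takes the form
\[
\Hh=\sum_iq_i+\sum_{i<j}a_{ij}(1-e_{ij})_+(q_i+q_j).
\]

\subsection{A single update}
Suppose that agent $i$ moves to $\by_i$. We mark the new values by a prime. Pairs $(i,j)$ with $j\notin\N_i$ contribute zero before the move and a non-negative amount after it. For $j\in\N_i$ we use $(1-e'_{ij})_+\geq1-e'_{ij}$. Since all $q$'s are positive,
\begin{equation}\label{eq:one}
\begin{split}
\Hh'-\Hh&\geq q_i'-q_i+\sum_{j\in\N_i\setminus\{i\}}\Big[(1-e'_{ij})(q_i'+q_j)-(1-e_{ij})(q_i+q_j)\Big]\\
&=(w_i-\A_i)(q_i'-q_i)+\sum_{j\in\N_i\setminus\{i\}}(q_i'+q_j)(e_{ij}-e'_{ij}).
\end{split}
\end{equation}
The new influence graph does not appear on the right.

For the first term, $q_i'-q_i=-2\bx_i\cdot\bv_i-|\bv_i|^2$ and $|q_i'-q_i|\leq2R|\bv_i|$. Also $\A_i\leq\sqrt{w_i\A_i}$ by \eqref{eq:split}. Hence
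\[
(w_i-\A_i)(q_i'-q_i)\geq-2w_i\,\bx_i\cdot\bv_i-w_i|\bv_i|^2-2R|\bv_i|\sqrt{w_i\A_i}.
\]

For the second term, $e_{ij}-e'_{ij}=2\bv_i\cdot(\bx_j-\bx_i)-|\bv_i|^2$, and therefore
\[
|e_{ij}-e'_{ij}|\leq3|\bv_i|,\qquad\sum_{j\in\N_i\setminus\{i\}}(e_{ij}-e'_{ij})=(w_i+1)|\bv_i|^2 .
\]
We split $q_i'+q_j=2q_i'+(q_j-q_i')$. Here $q_i'\geq K-R^2$ and $|q_j-q_i'|\leq2R|\bx_j-\by_i|$. By the Cauchy--Schwarz inequality and \eqref{eq:split}, $\sum_{j\in\N_i}|\bx_j-\by_i|\leq\sqrt{w_i\A_i}$. The second term in \eqref{eq:one} is thus at least
\[
2(K-R^2)\,w_i|\bv_i|^2-6R|\bv_i|\sqrt{w_i\A_i}.
\]

Finally, $8R|\bv_i|\sqrt{w_i\A_i}\leq\frac12\A_i+32R^2w_i|\bv_i|^2$, while $2(K-R^2)=32R^2+1$. The terms containing $w_i|\bv_i|^2$ cancel, and we are left with
\begin{equation}\label{eq:step}
\Hh'-\Hh\geq-2w_i\,\bx_i\cdot\bv_i-\tfrac12\A_i .
\end{equation}

\subsection{Summation in time}
We average \eqref{eq:step} over the choice of $i$ and use \eqref{eq:virial}:
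\begin{equation}\label{eq:drift}
\EE\big[\Hh(t+1)-\Hh(t)\,\big|\,\bx(t)\big]\geq\frac{\A(t)}{2n}.
\end{equation}
It remains to bound the total growth of $\Hh$. We have $\Hh(t)\leq KW$ and $\Hh(0)\geq K\sum_i\rho_i(0)-R^2W$. Moreover,
\[
W-\sum_i\rho_i(0)=\sum_{i,j}a_{ij}\min\{e_{ij}(0),1\}\leq W\min\{4R^2,1\}.
\]
Since $K\min\{4R^2,1\}\leq19R^2$, it follows that $\Hh(t)-\Hh(0)\leq20R^2W\leq80|E|R^2$. Summing \eqref{eq:drift} over $t$ gives \eqref{eq:budget}. \qed

\section{Synchronous updates --- proof of theorem \ref{thm:main3}}\label{sec:proof2}
Again $|\bx_i(t)|\leq R$. The symbol $\sum_\sim$ denotes the sum over all ordered pairs $(i,j)$ with $j\in\N_i$ at the current time, including $i=j$. For such a pair we abbreviate
\[
\bz:=\by_i-\by_j,\qquad\bs:=\bv_i+\bv_j,\qquad e:=|\bx_i-\bx_j|^2,\qquad e':=|\bz|^2 .
\]
Note that $e\leq1$ and $|\bz|\leq3$. We set $\B:=\sum_i\B_i$ and $\Diss:=\sum_\sim|\bs|^2$. Expanding the squares in \eqref{eq:split} and using the symmetry of $G$ gives
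\begin{equation}\label{eq:B}
\B=\sum_iw_i\big(|\bx_i|^2-|\by_i|^2\big).
\end{equation}

\subsection{A weighted energy balance}
For constant weights, the next identity is the energy balance of \cite{RMF2008}.

\begin{lemma}\label{lem:balance}
For any numbers $q_1,\ldots,q_n$,
\begin{equation}\label{eq:balance}
\sum\nolimits_\sim(q_i+q_j)(e-e')=\sum\nolimits_\sim(q_i+q_j)|\bs|^2+2\sum\nolimits_\sim(q_i-q_j)\,\bs\cdot\bz .
\end{equation}
In particular, $\sum_\sim|\bz|^2\leq\A$.
\end{lemma}

\begin{proof}
By the definition of $\by_i$, we have $\sum_{j\in\N_i}(\bz+\bv_j)=\sum_{j\in\N_i}(\by_i-\bx_j)=0$. Multiply by $q_i\bv_i$, sum over $i$, and symmetrize in $(i,j)$:
\[
\sum\nolimits_\sim\Big[(q_i\bv_i-q_j\bv_j)\cdot\bz+(q_i+q_j)\,\bv_i\cdot\bv_j\Big]=0 .
\]
With $\bu:=\bv_i-\bv_j$,
\[
2(q_i\bv_i-q_j\bv_j)=(q_i+q_j)\bu+(q_i-q_j)\bs,\qquad4\,\bv_i\cdot\bv_j=|\bs|^2-|\bu|^2 .
\]
Also $e-e'=|\bu|^2-2\bu\cdot\bz$. Substitution yields \eqref{eq:balance}. The last claim is the case $q_i\equiv1$.
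\end{proof}

\subsection{Growth of the functional}
Fix $\kappa\geq1$, and let $q_i=K-|\bx_i|^2$ with $K:=(1+13\kappa)R^2$. We add a quartic correction to $2\Hh$,
\[
\widetilde\Hh:=\sum_{i,j}a_{ij}(1-e_{ij})_+\Big(q_i+q_j+\frac{1+e_{ij}}4\Big),\qquad0\leq\widetilde\Hh\leq n^2\big(2K+\tfrac12\big).
\]
Write $Q:=q_i+q_j$. The last factor in $\widetilde\Hh$ is positive. As in \eqref{eq:one}, we may therefore ignore the changes in the graph:
\begin{equation}\label{eq:four}
\widetilde\Hh'-\widetilde\Hh\geq\sum\nolimits_\sim\Big[(Q'-Q)-e'(Q'-Q)+\frac{e^2-e'^2}4+Q(e-e')\Big].
\end{equation}

By \eqref{eq:B}, the first terms add up to $2\B$. For the second and third terms we use $Q=2K-\frac12|\bx_i+\bx_j|^2-\frac12e$, which gives
\[
-e'(Q'-Q)+\frac{e^2-e'^2}4=\frac{e'}2\,\bs\cdot(\bx_i+\bx_j+\by_i+\by_j)+\frac{(e'-e)^2}4\geq-6R|\bz||\bs| .
\]
For the last term we use \eqref{eq:balance} and $|q_i-q_j|\leq2R$:
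\[
\sum\nolimits_\sim Q(e-e')\geq2(K-R^2)\Diss-4R\sum\nolimits_\sim|\bz||\bs| .
\]
By lemma \ref{lem:balance},
\[
10R\sum\nolimits_\sim|\bz||\bs|\leq10R\sqrt{\A\Diss}\leq\frac\A\kappa+25\kappa R^2\Diss .
\]
Since $2(K-R^2)=26\kappa R^2$, we conclude from \eqref{eq:four} that, on any network,
\begin{equation}\label{eq:sync-step}
\widetilde\Hh'-\widetilde\Hh\geq2\B-\frac\A\kappa .
\end{equation}

\subsection{Oscillations in the classical model}
\begin{lemma}\label{lem:geometry}
If $a_{ij}\equiv1$, then $\A\leq1185\,\B$ for every configuration in $\R^d$.
\end{lemma}

\begin{proof}
Call agent $i$ \emph{focused} if $\B_i<w_i|\bv_i|^2/128$. For such $i$, the set
\[
S_i:=\big\{j\in\N_i\ \big|\ |\bx_j-\by_i|\leq|\bv_i|/8\big\}
\]
has at least $w_i/2$ elements, by Chebyshev's inequality.

Let $i$ be focused, let $j\in S_i$, and suppose that $|\bx_i-\by_j|<|\bv_i|/4$. Since $\bv_i+\bv_j=(\by_i-\bx_j)+(\by_j-\bx_i)$, we have
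\[
\tfrac58|\bv_i|\leq|\bv_j|\leq\tfrac{11}8|\bv_i| .
\]
We claim that $j$ is not focused. Otherwise every $k\in S_j$ satisfies
\[
|\bx_k-\bx_i|\leq\tfrac18|\bv_j|+\tfrac14|\bv_i|\leq\tfrac12|\bv_i| .
\]
Then $k\in\N_i$ and $|\bx_k-\by_i|\geq|\bv_i|/2$, whence $\B_i\geq w_j|\bv_i|^2/8$. On the other hand, the opinions in $S_i$ have diameter at most $1/4$ and $j\in S_i$. So $S_i\subset\N_j$ and $w_j\geq w_i/2$. Together these give $\B_i\geq w_i|\bv_i|^2/16$, a contradiction.

We have shown that for every focused $i$ and every $j\in S_i$,
\[
|\bv_i|^2\leq16|\bx_i-\by_j|^2+4|\bv_j|^2\,\mathbf 1_{\{j\text{ not focused}\}} .
\]
Sum over $j\in S_i$ and over focused $i$, using $w_i\leq2|S_i|$ and the symmetry of $G$:
\[
\sum_{i\text{ focused}}w_i|\bv_i|^2\leq32\,\B+8\sum_{j\text{ not focused}}w_j|\bv_j|^2 .
\]
The last sum is at most $128\,\B$. Hence $\sum_iw_i|\bv_i|^2\leq1184\,\B$, and \eqref{eq:split} completes the proof.
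\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main3}]
Take $\kappa=1185$. By \eqref{eq:sync-step} and lemma \ref{lem:geometry}, $\widetilde\Hh$ grows by at least $\A(t)/\kappa$ at step $t$. Since $0\leq\widetilde\Hh\leq Cn^2R^2$, we obtain \eqref{eq:budget-sync}.

To bound $T$, we use an observation from \cite{Mar2015}. Suppose that $L(t)>1$, and take a shortest path of $G(t)$ between two agents of one component whose opinions are $L(t)$ apart. It has $k\geq\max\{2,L(t)\}$ edges. The lengths of two consecutive edges add up to more than one, so their squares add up to more than $1/2$. Therefore, in the classical model,
\begin{equation}\label{eq:path}
\A(t)\geq\lfloor k/2\rfloor\geq\max\{1,L(t)/3\}\qquad\text{whenever }L(t)>1 .
\end{equation}
By \eqref{eq:budget-sync} with $R=\max\{1,D\}$, there are at most $Cn^2(1+D^2)$ such times.

At any other time $t<T$, all components are cliques and each collapses to a point. This lowers the number of distinct opinions. That number never increases, so there are fewer than $n$ such times.
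\end{proof}

\begin{remark}\label{rem:social}
On a general network, $|\bv_i|^2\leq\B_i$ because $i\in\N_i$. Hence $\A\leq(n+1)\B$, and \eqref{eq:sync-step} with $\kappa=n+1$ gives $\sum_t\B(t)\leq Cn^3(1+D^2)$. An edge longer than $\delta$ forces $\B>\delta^2/2$. So the synchronous dynamics on any network fails to be $\delta$-stable at no more than $Cn^3(1+D^2)/\delta^2$ times.
\end{remark}

\section{A bootstrap on the diameter --- proof of theorem \ref{thm:main4}}\label{sec:bootstrap}
Before time $\tau$, the partition into components can only be refined, and the convex hull of each component can only shrink. Hence $L(t)$ is non-increasing for $t<\tau$.

Let $\sigma$ be a stopping time, and restrict attention to the event $\sigma<\tau$. Set $L_\sigma:=L(\sigma)$, and delete all social ties between different components of $G(\sigma)$. This changes neither the opinions nor the influence graph for $\sigma\leq t<\tau$. In the modified network, these components are independent systems. We may translate each of them separately into the ball of radius $L_\sigma$ about the origin. In the asynchronous case, the strong Markov property and theorem \ref{thm:main1} then yield
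\begin{equation}\label{eq:local}
\EE\Big[\sum_{\sigma\leq t<\tau}\A(t)\ \Big|\ \mathcal F_\sigma\Big]\leq160\,n|E|L_\sigma^2 ,
\end{equation}
where $\mathcal F_\sigma$ is the history up to time $\sigma$.

\medskip\noindent
(i) Suppose that $L(t)>L_\sigma/2$. Then two opinions more than $L_\sigma/2$ apart are joined by a path with fewer than $n$ edges. The Cauchy--Schwarz inequality gives $\A(t)\geq L_\sigma^2/(2n)$. By \eqref{eq:local}, the expected number of such times in $[\sigma,\tau)$ is at most $320\,n^2|E|$.

This is the first claim when $\sigma=0$. We iterate it along the successive halving times. After $\lceil\log_2(n/\delta)\rceil$ halvings we have $L\leq\delta$, and the configuration is $\delta$-stable.

\medskip\noindent
(ii) Let $L_\sigma>1$. While $L(t)>\max\{1,L_\sigma/2\}$, the bound \eqref{eq:path} gives $\A(t)\geq L_\sigma/6$. By \eqref{eq:local} and $|E|\leq n^2/2$, this stage lasts at most $480\,n^3L_\sigma$ steps in expectation. The values of $L_\sigma$ at the start of successive stages decrease by at least a factor of two. Their sum is therefore at most $2L(0)$.

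\medskip\noindent
(iii) Let $L_\sigma>1$. Until time $\tau$, each component of $G(\sigma)$ evolves as a classical synchronous system of its own agents. We apply \eqref{eq:budget-sync} to each of them. The squares of their sizes add up to at most $n^2$, so
\[
\sum_{\sigma\leq t<\tau}\A(t)\leq Cn^2L_\sigma^2 .
\]
As in (ii), each stage lasts at most $Cn^2L_\sigma$ steps. Thus within $Cn^2L(0)$ steps, either time $\tau$ is reached or $L\leq1$. In the latter case every component collapses to a point at the next step. At that step, either a reconnection occurs or the configuration is frozen. \qed

\end{document}
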